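\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
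\DeclareMathOperator{\val}{val}

\title{Every positroidal subdivision is realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{positive Dressian} parameterizes the regular positroidal subdivisions of the
hypersimplex. Speyer and Williams showed that all of these come from the totally positive
Grassmannian, but they also found a positroidal subdivision which is not regular.
In this paper we remove the hypothesis of regularity. We show that every positroidal
subdivision of every positroid polytope is realizable, that its positive realization space is
an open ball, and that its complex realization space is smooth. We use the same method to
characterize the positroidal subdivisions of the hypersimplex by two local axioms, each
involving at most five elements. We also show that all finest positroidal subdivisions of the
hypersimplex consist of series-parallel matroid polytopes. Finally we show that in each
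fixed rank $k\geq 3$, almost no positroidal subdivision is regular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{realization} of a matroidal subdivision assigns to each of its polytopes a
configuration of vectors with the corresponding matroid, in such a way that the configurations
agree, up to rescaling the vectors, along common faces. Such families describe the ways in which a
hyperplane arrangement can break into pieces, and they underlie the compact moduli spaces of
Kapranov, Lafforgue, and Hacking--Keel--Tevelev \cite{Kap,Laf,HKT}; see also \cite{Cor}.
In general the space of realizations can be empty, or arbitrarily singular. This
already happens for a single matroid.

Two kinds of subdivisions are known to behave well in the presence of positivity. The
first is a single polytope: every positively oriented matroid is a \emph{positroid}
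\cite{ARW17}, and the positive realizations of a positroid form a cell \cite{Pos}. The second
is a \emph{regular} positroidal subdivision of the hypersimplex $\Delta_{k,n}$. It is
induced by a point of the positive Dressian \cite{LPW,ALS}. Speyer and Williams
\cite{SW21}, and independently Arkani-Hamed, Lam and Spradlin \cite{ALS}, proved that such a
point is the valuation of a totally positive Pl\"ucker vector over the Puiseux series, and the
leading coefficients of that vector realize the subdivision. Moreover, the regular positroidal
subdivisions index the cells of the nonnegative Chow quotient \cite{ALS}.

However, Speyer and Williams ended their paper with a positroidal subdivision of
$\Delta_{3,12}$ which is not regular. Such a subdivision has no height function and is not the limit
of any family of generic configurations, so none of these results applies to it. Our first main result
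is the following, see Theorem~\ref{thm:main}.

\begin{theorem*}
Let $\cD$ be any positroidal subdivision of any positroid polytope $\Gamma_M$.
\begin{enumerate}
\item There is a single vector of positive numbers, indexed by the bases of $M$, whose
restriction to every face of $\cD$ is a Pl\"ucker vector.
\item The space of positive realizations of $\cD$ is homeomorphic to $\R^d$ for some $d$.
\item The space of complex realizations of $\cD$ is smooth of dimension $d$.
\end{enumerate}
\end{theorem*}

For the trivial subdivision, (2) is Postnikov's theorem on positroid cells, modulo the torus.
We also obtain a version of the Speyer--Williams theorem relative to an arbitrary
positroidal subdivision, see Corollary~\ref{cor:relative}.

The proof rests on an algebraic fact. A positroidal subdivision tells us to delete certain terms
from the three-term Pl\"ucker relations. When the subdivision is not regular, no weight vector
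selects the remaining terms, and there is no evident reason for this very overdetermined
system to have a solution. We show in Theorem~\ref{thm:recurrence} that it
always has exactly as many positive solutions as the Pl\"ucker relations themselves: one may
prescribe the coordinates in any Pl\"ucker cluster freely. The proof uses the description by
Balitskiy and Wellman \cite{BW} of the relations among square moves. The idea of checking a
recurrence on the short cycles of a flip graph comes from Henriques and Speyer \cite{HS},
and coefficients in the octahedron recurrence appear already in \cite{Spe07}.

We give several applications. The first is an axiom system. Each octahedral face of
$\Delta_{k,n}$ contains exactly two squares which are positroid polytopes. Certain triples
$(Q;Q',Q'')$ of these squares bound a triangular prism, in a face of $\Delta_{k,n}$
with five nonconstant coordinates. The following result appears as Theorem~\ref{thm:axioms}.

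\begin{theorem*}
The positroidal subdivisions of $\Delta_{k,n}$ are in bijection with the sets $\cF$ of squares
such that
\begin{enumerate}
\item every octahedron has at least one of its two squares in $\cF$, and
\item for every prism $(Q;Q',Q'')$, we have $Q\in\cF$ if and only if $Q',Q''\in\cF$.
\end{enumerate}
\end{theorem*}

Olarte, Panizzut and Schr\"oter \cite{OlPS} showed that a regular matroidal subdivision is
determined by what it does to the octahedra; see also Early \cite{Ear} for the regular
positroidal case. The main content of our theorem is existence: every locally
consistent choice comes from a subdivision. For $k=3$, it says that the planar abstract tree
arrangements considered by Borges and Cachazo \cite{BC} are precisely the finest positroidal
subdivisions of $\Delta_{3,n}$.

Our second application describes all finest subdivisions, see Theorem~\ref{thm:finest}. For regular
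subdivisions of the hypersimplex, the equivalence of the first three conditions is due to
Speyer and Williams \cite{SW21}.

\begin{theorem*}
For a positroidal subdivision $\cD$ of the polytope of a connected positroid on at least two
elements, the following are equivalent:
\begin{enumerate}
\item $\cD$ has no proper positroidal refinement.
\item All facets of $\cD$ come from series-parallel matroids.
\item No octahedron is a face of $\cD$.
\item $\cD$ has exactly one positive realization.
\end{enumerate}
\end{theorem*}

In particular, all finest positroidal subdivisions of $\Delta_{k,n}$ have the same numbers of interior
faces, namely those in Speyer's $f$-vector theorem (Corollary~\ref{cor:fvector}).
Our last result shows that the regular subdivisions are only a vanishing fraction of those covered by
these theorems, see Theorem~\ref{thm:count}.

\begin{theorem*}
Fix $k\geq3$. Then $\Delta_{k,n}$ has $2^{\Theta(n^{k-1})}$ positroidal subdivisions, of which only
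$2^{O(n\log n)}$ are regular.
\end{theorem*}

Throughout, we study one realization space at a time. We do not determine how the closures of
these spaces meet.

The paper is organized as follows. In Section~\ref{sec:background} we review positroid
polytopes, and define realizations, squares and prisms. We solve the degenerate Pl\"ucker
relations in Section~\ref{sec:recurrence}, and prove the realizability theorem in
Section~\ref{sec:realizable}. We establish the axioms in Section~\ref{sec:axioms}, describe the
finest subdivisions in Section~\ref{sec:finest}, and count subdivisions in
Section~\ref{sec:count}. An appendix (Section~\ref{app}) states the results on weakly separated
collections that we use.

\section{Positroid polytopes and their subdivisions}\label{sec:background}

We assume that $2\leq k\leq n-2$; otherwise the hypersimplex is a simplex and there is nothing to
subdivide. We give $[n]$ its cyclic order, and write $Sab$ for $S\cup\{a,b\}$.

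\subsection{Positroid polytopes}
For $I\in\binom{[n]}{k}$ let $e_I=\sum_{i\in I}e_i\in\R^n$. The \emph{hypersimplex}
$\Delta_{k,n}$ is the convex hull of all the $e_I$, and the \emph{matroid polytope} $\Gamma_M$ is the
convex hull of those $e_I$ for which $I$ is a basis of $M$. For a polytope
$F\subseteq\Delta_{k,n}$ we write $\cB(F)=\{I : e_I\in F\}$. A \emph{Pl\"ucker vector} is
the vector of maximal minors of a $k\times n$ matrix of rank $k$, and a \emph{positroid} is
a matroid whose bases form the support of a nonnegative real Pl\"ucker vector.

Every Pl\"ucker vector satisfies the \emph{three-term relations}
\begin{equation}\label{eq:plucker}
p_{Sac}\,p_{Sbd}=p_{Sad}\,p_{Sbc}+p_{Sab}\,p_{Scd},
\end{equation}
where $|S|=k-2$ and $a,b,c,d\notin S$ are in cyclic order.

The hyperplanes on which some sum $x_i+x_{i+1}+\dots+x_j$ of cyclically consecutive coordinates is
an integer form the \emph{alcove arrangement}. They cut $\Delta_{k,n}$ into simplices called
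\emph{alcoves}, whose vertices are among the $e_I$ \cite{LP07}. A polytope is \emph{alcoved} if
it is a union of faces of this arrangement. We will use the following standard facts.

\begin{proposition}\label{prop:standard}
Let $F$ be the convex hull of some vertices of $\Delta_{k,n}$.
\begin{enumerate}
\item \cite{GGMS} $F$ is a matroid polytope if and only if $|I\setminus J|=1$ for each edge
$[e_I,e_J]$ of $F$.
\item \cite{ARW16,LP24} $F$ is a positroid polytope if and only if it is an alcoved matroid polytope.
In particular, faces of positroid polytopes are positroid polytopes.
\item (See \cite{BB}.) If $F$ is a matroid polytope, then a vector over a field which has support
$\cB(F)$ and satisfies \eqref{eq:plucker} is a Pl\"ucker vector.
\end{enumerate}
\end{proposition}

A \emph{subdivision} of a polytope is a polyhedral complex with that polytope as its support.
Its members are its \emph{faces}, and the maximal ones are its \emph{facets}. It is
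\emph{positroidal} (respectively, \emph{alcoved}) if all its faces are positroid polytopes
(respectively, alcoved). It is \emph{regular} if its facets are the domains of linearity of a
convex function. Since two faces of a subdivision $\cD$ meet in a common face, we have:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{if a convex set $X$ lies in some face of $\cD$, then it lies in every
face of $\cD$ which meets the relative interior of $X$.}
\end{equation}

\subsection{Realizations}
Let $A$ be one of the groups $\R_{>0}$ and $\C^\times$. Two vectors $p,q\in A^{\cB(F)}$ are
\emph{equivalent} if there is $t\in A^n$ such that $q_I=p_I\prod_{i\in I}t_i$ for all $I$.

\begin{definition}\label{def:realization}
Let $\cD$ be a positroidal subdivision of $\Gamma_M$. A \emph{weighting} of $\cD$ is a choice of
an equivalence class $[p^F]$ of vectors in $A^{\cB(F)}$ for each face $F$ of $\cD$, such that
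$[p^F]$ restricts to $[p^G]$ whenever $G\subseteq F$. It is a \emph{realization} if each $p^F$,
extended by zero, is a Pl\"ucker vector. We write $\cT_A(\cD)$ for the group of weightings and
$\cR_A(\cD)$ for the closed subset of realizations. We call realizations \emph{positive} or
\emph{complex} according to $A$, and write $\cR_{>0}(\cD)$ and $\cR_\C(\cD)$.
\end{definition}

Let $L_F\subseteq\Z^{\cB(F)}$ be the lattice of linear relations among the vertices of $F$. Since
$A$ is divisible, the equivalence classes on $F$ form the group $\Hom(L_F,A)$. Hence
\begin{equation}\label{eq:hom}
\cT_A(\cD)=\Hom(\Lambda,A),\qquad\text{where }\Lambda=\operatorname*{colim}_{F\in\cD}L_F
\end{equation}
is a finitely generated abelian group.

\subsection{Squares and prisms}
The six sets in \eqref{eq:plucker} give the vertices of a face $O$ of $\Delta_{k,n}$, which we
call an \emph{octahedron}. The three terms of \eqref{eq:plucker} correspond to the three
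\emph{diagonals} of $O$.

\begin{definition}
For $a,b,c,d\notin S$ in cyclic order, we call
\[Q=Q(S;ab|cd)=\conv\{e_{Sac},e_{Sad},e_{Sbc},e_{Sbd}\}\]
a \emph{square}. Its \emph{mate} is $Q^\perp=Q(S;bc|da)$, and its \emph{cross-ratio} is
\[r_Q(p)=\frac{p_{Sad}\,p_{Sbc}}{p_{Sac}\,p_{Sbd}}.\]
The square is \emph{short} if $b=a+1$ and $d=c+1$ modulo $n$.
\end{definition}

Note that $Q(S;ab|cd)=Q(S;cd|ab)$, so each octahedron has two squares. (We never use the word for
its third equator.) Equivalent vectors have the same cross-ratios, and \eqref{eq:plucker} says that
$r_Q+r_{Q^\perp}=1$.

\begin{definition}
Let $Q=Q(S;ab|cd)$, and let $m$ be such that $a,m,b,c,d$ are distinct and in cyclic order. Put
\[
(Q',Q'')=\begin{cases}
\big(Q(S;am|cd),\ Q(S;mb|cd)\big)&\text{if }m\notin S,\\
\big(Q(S_0a;mb|cd),\ Q(S_0b;am|cd)\big)&\text{if }S=S_0m.
\end{cases}
\]
We call the triple $(Q;Q',Q'')$ a \emph{prism}. In both cases $r_Q=r_{Q'}r_{Q''}$.
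\end{definition}

\begin{definition}\label{def:pattern}
A \emph{pattern} on $\Delta_{k,n}$ is a set $\cF$ of squares such that
\begin{enumerate}
\item[(P1)] for every square $Q$, at least one of $Q$ and $Q^\perp$ is in $\cF$;
\item[(P2)] for every prism $(Q;Q',Q'')$, we have $Q\in\cF$ if and only if $Q',Q''\in\cF$.
\end{enumerate}
For a subdivision $\cD$ of $\Delta_{k,n}$, we let $\cF(\cD)$ be the set of squares which lie in some
face of $\cD$.
\end{definition}

\begin{lemma}\label{lem:prism}
If $\cD$ is an alcoved subdivision of $\Delta_{k,n}$, then $\cF(\cD)$ satisfies \textup{(P2)}.
Moreover, if $(Q;Q',Q'')$ is a prism and $Q\in\cF(\cD)$, then one face of $\cD$ contains all three
squares.
\end{lemma}

\begin{proof}
Put $T_0=Sa$ and $T_2=Sb$. Put $T_1=Sm$ if $m\notin S$, and $T_1=S_0ab$ otherwise. The six
points $e_{T_jc}$ and $e_{T_jd}$ span a triangular prism $\Pi$. Its square faces $Q'$, $Q''$ and $Q$
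use the indices $j\in\{0,1\}$, $\{1,2\}$ and $\{0,2\}$ respectively. Let
$\lambda_0,\lambda_1,\lambda_2$ be the barycentric coordinates on the triangle; these are
$(x_a,x_m,x_b)$ in the first case and $(1-x_b,1-x_m,1-x_a)$ in the second.

The polytope $\Pi$ is alcoved. The only hyperplanes of the alcove arrangement which cut it are given
on $\Pi$ by $x_d+x_a=1$ and $x_b+x_c=1$, that is, by $\lambda_0=x_c$ and $\lambda_2=x_d$. They divide
$\Pi$ into the three tetrahedra
\[\Pi_i=\conv\big(\{e_{T_jc}:j\leq i\}\cup\{e_{T_jd}:j\geq i\}\big),\qquad i=0,1,2.\]
Choose a face $F$ of $\cD$ containing $\Pi_0$. Then $F\cap\Pi$ is a union of some of these tetrahedra.

Suppose that $Q\in\cF(\cD)$. Since $\Pi_0$ contains half of $Q$, we get $Q\subseteq F$ from
\eqref{eq:star}. The vertex $e_{T_2c}$ of $Q$ lies only in $\Pi_2$, so $\Pi_2\subseteq F$. Now $F$
contains all six vertices of $\Pi$. Conversely, suppose that $Q',Q''\in\cF(\cD)$. By \eqref{eq:star}, the
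face $F$ contains $Q'$, hence $\Pi_1$, hence $Q''$, and hence $\Pi$.
\end{proof}

\begin{lemma}\label{lem:octahedron}
If $\cD$ is a positroidal subdivision of $\Delta_{k,n}$, then $\cF(\cD)$ is a pattern. Moreover, the
following hold for each octahedron $O$.
\begin{enumerate}
\item $O$ is a face of $\cD$ if and only if both of its squares are in $\cF(\cD)$.
\item A face of $\cD$ contains either no diagonal of $O$, or exactly the diagonals of those squares
of $O$ which are in $\cF(\cD)$. The second case occurs for some face.
\end{enumerate}
\end{lemma}

\begin{proof}
Axiom (P2) follows from Lemma~\ref{lem:prism}. Let $G$ be the face of $\cD$ which has the center of
$O$ in its relative interior. Then $G$ is the convex hull of some diagonals of $O$. Since $\cB(G)$
supports a nonnegative solution of \eqref{eq:plucker}, these include the diagonal on the left side
of \eqref{eq:plucker} and at least one other. So $G$ is $Q$, $Q^\perp$ or $O$. By \eqref{eq:star}, a face
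containing a diagonal of $O$ contains $G$, and a diagonal which lies in a face lies in $G$.
This gives (P1), (1) and (2).
\end{proof}

\section{The three-term relations with vanishing coefficients}\label{sec:recurrence}

In this section we put coefficients, which may be zero, into the three-term relations. The main
result is Theorem~\ref{thm:recurrence}, which says that the relations remain consistent.

By a \emph{semifield} we mean a commutative semiring $K$ in which the nonzero elements form a group
$K^\times$, and in which $x+y=0$ only for $x=y=0$. We need three examples: $\R_{\geq0}$; the tropical
semifield $(\R\cup\{\infty\},\min,+)$, whose zero is $\infty$; and the real generalized Puiseux series
with positive leading coefficient, together with $0$.

\begin{definition}
Let $K$ be a semifield or $\C$. A \emph{coefficient system} is a function $\gamma$ from the squares of
$\Delta_{k,n}$ to $K$ such that $\gamma(Q)$ and $\gamma(Q^\perp)$ are never both zero, and
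$\gamma(Q)=\gamma(Q')\gamma(Q'')$ for every prism. A \emph{solution} for $\gamma$ is a vector
$p\in(K^\times)^{\binom{[n]}k}$ such that
\begin{equation}\label{eq:twisted}
p_{Sac}\,p_{Sbd}=\gamma(Q)\,p_{Sad}\,p_{Sbc}+\gamma(Q^\perp)\,p_{Sab}\,p_{Scd}
\end{equation}
for every square $Q=Q(S;ab|cd)$.
\end{definition}

For example, a set $\cF$ of squares is a pattern exactly when its indicator function $1_\cF$ is a
coefficient system. A \emph{cluster} is a maximal weakly separated collection in $\binom{[n]}k$. We
review clusters and their mutations in Section~\ref{app}.

\begin{theorem}\label{thm:recurrence}
Let $\gamma$ be a coefficient system over a semifield $K$, and let $\cC$ be a cluster. Then every
vector in $(K^\times)^{\cC}$ extends uniquely to a solution for $\gamma$.
\end{theorem}

\begin{proof}
Suppose that a mutation replaces $Sac$ by $Sbd$. Given nonzero values on the first cluster,
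\eqref{eq:twisted} determines $p_{Sbd}$, and this value is nonzero because one of the two coefficients is.
Thus we can \emph{transport} values along any path in the mutation graph, and transport along the
reversed path is the inverse map. The graph is connected and every set lies in a cluster, so a solution
is determined by its values on $\cC$.

We claim that transport around any closed path is the identity. By Theorem~\ref{thm:clusters}(3), it
is enough to check two kinds of cycles.

First consider a $4$-cycle, in which mutations $I\to I'$ and $J\to J'$ are performed in either order.
The mutation $I\to I'$ is available both before and after $J\to J'$, so the four other sets in its equation
differ from $J$ and $J'$. The same holds with the roles exchanged, so the two transports commute.

Next consider a $5$-cycle. Name its five elements by $\Z/5$, in cyclic order. If the sets involved have the
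form $S\cup\{i,j\}$, put
\[q_{ij}=p_{Sij},\qquad \gamma_m=\gamma\big(Q(S;m+1,m+2\,|\,m+3,m+4)\big).\]
If they have the form $S\cup(\Z/5\setminus\{i,j\})$, put
\[q_{ij}=p_{S\cup(\Z/5\setminus\{i,j\})},\qquad \gamma_m=\gamma\big(Q(Sm;m+1,m+2\,|\,m+3,m+4)\big).\]
In either case, the prism with middle element $m$ shows that the mate of the displayed square has
coefficient $\gamma_{m-1}\gamma_{m+1}$. Let $y_i=q_{i-1,i+1}$ and $g_i=\gamma_i\,q_{i+2,i+3}$. The $g_i$ do not
change along the cycle, and the five equations \eqref{eq:twisted} become
\[y_{m+2}\,y_{m+3}=g_my_m+g_{m-1}g_{m+1},\qquad m\in\Z/5.\]
We may assume that the cycle starts at the cluster containing $y_1$ and $y_3$. Direct substitution shows
that
\[
y_4=\frac{g_1y_1+g_2g_5}{y_3},\qquad y_5=\frac{g_3y_3+g_2g_4}{y_1},\qquad
y_2=\frac{g_1g_4y_1+g_3g_5y_3+g_2g_4g_5}{y_1y_3}
\]
satisfy all five equations. This check uses neither subtraction nor division by any $g_i$, so it is
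valid when some $g_i$ are zero. Transport around the cycle must produce these values, and so it returns to
$y_1$ and $y_3$. This proves the claim.

Starting from $\cC$, we now have well-defined values on every cluster. By Theorem~\ref{thm:clusters}(2), two
clusters containing $I$ are joined by mutations which never remove $I$, so they give $I$ the same value
$p_I$. Finally, the sets $Sab,Sbc,Scd,Sad,Sac$ are weakly separated, so they lie in a common cluster. Hence
each equation \eqref{eq:twisted} is the equation of some mutation, and it holds for $p$.
\end{proof}

\begin{remark}\label{rem:complex}
Over $\C$, transport along a path is defined as long as no value becomes zero. The proof above uses only
finitely many paths starting at $\cC$. Indeed, fix a spanning tree of the mutation graph, and fix one way of
contracting each of its fundamental cycles across $4$-cycles and $5$-cycles. If transport is defined along
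all paths which occur, then the proof produces a solution. Conversely, if a solution exists, then transport
along every path is defined and computes it. So a solution is unique, and it exists if and only if
transport is defined along a fixed finite set of paths.
\end{remark}

\section{Every positroidal subdivision is realizable}\label{sec:realizable}

In this section we prove our main theorem. We first treat the hypersimplex, and then reduce the general
case to it.

\begin{theorem}\label{thm:main}
Let $\cD$ be a positroidal subdivision of a positroid polytope $\Gamma_M$.
\begin{enumerate}
\item There is a vector $p\in\R_{>0}^{\cB(\Gamma_M)}$ whose restriction to each face of $\cD$, extended by
zero, is a Pl\"ucker vector.
\item $\cR_{>0}(\cD)$ is homeomorphic to $\R^d$ for some $d\geq0$.
\item The variety $\cR_\C(\cD)$ is isomorphic to a nonempty Zariski open subset of the product of
$(\C^\times)^d$ and a finite group. In particular it is smooth.
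\end{enumerate}
If $\Gamma_M=\Delta_{k,n}$, then the vectors in \textup{(1)} are freely parameterized by their values on any
cluster.
\end{theorem}

\subsection{Subdivisions of the hypersimplex}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Gamma_M=\Delta_{k,n}$]
Let $\theta=([p^F])_F$ be a weighting. If a square $Q$ lies in a face $F$, put
$\gamma_\theta(Q)=r_Q(p^F)$; this does not depend on $F$. Put $\gamma_\theta(Q)=0$ for all other squares. By
Lemmas~\ref{lem:prism} and~\ref{lem:octahedron}, $\gamma_\theta$ is a coefficient system.

Fix an octahedron, with squares $Q$ and $Q^\perp$. By Lemma~\ref{lem:octahedron}(2), its three-term relation for
$p^F$ either reads $0=0$ or is equivalent to
\begin{equation}\label{eq:one}
\gamma_\theta(Q)+\gamma_\theta(Q^\perp)=1,
\end{equation}
and the second case occurs for some $F$. By Proposition~\ref{prop:standard}(3), $\theta$ is a realization if
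and only if \eqref{eq:one} holds for all $Q$.

A vector $h\in A^{\binom{[n]}k}$ gives a weighting by restriction, and
$\gamma_{h\theta}(Q)=\gamma_\theta(Q)\,r_Q(h)$. Therefore
\begin{equation}\label{eq:key}
h\theta\text{ is a realization}\quad\Longleftrightarrow\quad h\text{ is a solution for }\gamma_\theta.
\end{equation}
Take $\theta$ to be the identity, so that $\gamma_\theta=1_{\cF(\cD)}$. Then Theorem~\ref{thm:recurrence} gives
(1), as well as the last sentence of the theorem.

Fix a cluster $\cC$, and let $H$ be the group of vectors $h$ which equal $1$ on $\cC$. Let $U\subseteq\cT_A(\cD)$ be
the set of $\theta$ for which $\gamma_\theta$ has a solution in $H$, and call this unique solution $h(\theta)$. By
\eqref{eq:key}, the maps
\begin{equation}\label{eq:product}
(h,\theta)\longmapsto h^{-1}\theta\qquad\text{and}\qquad\theta\longmapsto\big(h(\theta),\,h(\theta)\theta\big)
\end{equation}
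are inverse bijections between $H\times\cR_A(\cD)$ and $U$. Since $\cR_A(\cD)$ is nonempty by (1), it follows that
$H$ embeds in $\cT_A(\cD)$.

Let $A=\R_{>0}$. Then $U=\cT_A(\cD)$ by Theorem~\ref{thm:recurrence}, and $h(\theta)$ is continuous because it is
computed by transport. So $\cR_{>0}(\cD)$ is homeomorphic to $\cT_A(\cD)/H$. After taking logarithms in
\eqref{eq:hom}, this is the quotient of a real vector space by a subspace. We obtain (2), with
\[d=\operatorname{rank}\Lambda-\tbinom nk+k(n-k)+1.\]

Let $A=\C^\times$. By Remark~\ref{rem:complex}, $U$ is Zariski open and $h(\theta)$ is regular on $U$. So
\eqref{eq:product} gives an isomorphism of varieties. By \eqref{eq:hom}, the subtorus $H$ is a direct factor of
$\cT_A(\cD)$, and $\cT_A(\cD)/H$ is the product of $(\C^\times)^d$ and a finite group. Hence $\cR_\C(\cD)\cong U/H$
is as described in (3).
\end{proof}

The same argument gives a relative version of the Speyer--Williams theorem. Their theorem is the case in which
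$\cD$ is trivial.

\begin{corollary}\label{cor:relative}
Let $\cD$ be a positroidal subdivision of $\Delta_{k,n}$. Suppose that the restriction of
$P\in\R^{\binom{[n]}k}$ to each face of $\cD$, extended by $\infty$, satisfies all the relations
\[P_{Sac}+P_{Sbd}=\min(P_{Sad}+P_{Sbc},\ P_{Sab}+P_{Scd}).\]
Then $P=\val(p)$ for a vector $p$ of positive generalized Puiseux series whose restriction to each face of $\cD$
is a Pl\"ucker vector.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:octahedron}(2), $P$ is a tropical solution for $1_{\cF(\cD)}$. Let $p$ be the solution in
positive series with $p_I=t^{P_I}$ on some cluster. Then $\val(p)$ is a tropical solution which agrees with $P$ on
this cluster, so $\val(p)=P$. The restrictions of $p$ are Pl\"ucker vectors by Lemma~\ref{lem:octahedron}(2) and
Proposition~\ref{prop:standard}(3).
\end{proof}

\subsection{Extending a subdivision to the hypersimplex}
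The following proposition completes the proof of Theorem~\ref{thm:main}. It applies the familiar operation of
adding a bridge \cite{ABCGPT} to a whole subdivision at once.

\begin{proposition}\label{prop:extend}
Every positroidal subdivision $\cD$ of $\Gamma_M$ is a subcomplex of a positroidal subdivision $\widehat\cD$ of
$\Delta_{k,n}$, such that restriction $\cR_A(\widehat\cD)\to\cR_A(\cD)$ is an isomorphism. The construction preserves
refinement.
\end{proposition}

\begin{proof}
Fix $i\in[n]$, let $j=i+1$ modulo $n$, and let $\alpha=e_j-e_i$. For a positroid $N$, let $N^+$ be obtained by adding
the bases $Tj$, for all bases $Ti$ of $N$ with $i,j\notin T$. Adding column $i$ of a matrix to column $j$ (with the
sign $(-1)^{k-1}$ if $i=n$) replaces each $p_{Tj}$ by $p_{Tj}+p_{Ti}$ and fixes the other minors. Call the resulting
vector $p^+$. This shows that $N^+$ is a positroid. We claim that for $F=\Gamma_N$, the polytope of $N^+$ is
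\[F^+:=(F+[0,\alpha])\cap\Delta_{k,n}.\]
Indeed, $F^+$ is an intersection of two integral generalized permutohedra, so it is a lattice polytope \cite{Edm}. It
contains the vertices of $\Gamma_{N^+}$. Let $z=x+t\alpha$ be a lattice point of $F^+$, with $x\in F$. If $t\in\{0,1\}$,
then $z$ is a vertex of $\Gamma_{N^+}$. Otherwise $x$ is interior to the edge $[z-\alpha,z]$ of $\Delta_{k,n}$, which
forces $z\in F$. This proves the claim.

Call $x\in\Gamma_M$ \emph{upper} if $x+t\alpha\notin\Gamma_M$ for all $t>0$. The upper points form a union of faces of
$\Gamma_M$, and hence a subcomplex of $\cD$, whose faces we also call upper. No upper face is parallel to $\alpha$. Every
point of $\Gamma_M+[0,\alpha]$ outside $\Gamma_M$ can be written uniquely as $x+t\alpha$ with $x$ upper and $0<t\leq1$.
Thus, for upper faces $F,G$ and any face $E$ of $\cD$,
\begin{equation}\label{eq:meet}
F^+\cap G^+=(F\cap G)^+\qquad\text{and}\qquad F^+\cap E=F\cap E,
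\end{equation}
and these intersections are common faces. So $\cD$, together with the polytopes $F^+$ for upper $F$ and their faces, is a
positroidal subdivision $\cD^+$ of $\Gamma_{M^+}$.

Next we compare realizations. Let $F=\Gamma_N$ be an upper face. Since $\alpha$ is not parallel to $F$, the elements $i$
and $j$ lie in different connected components of $N$, and $Ti$ and $Tj$ are never both bases of $N$. So if $p$ realizes
$N$, then $p^+$ agrees with $p$ on the old bases, and $p^+_{Tj}=p_{Ti}$ on the new ones. The new bases have one more
element in the component of $j$ than the old bases do. Hence multiplying all the new coordinates by a common factor does
not change the equivalence class, and $[p^+]$ depends only on $[p]$.

Conversely, let $q$ realize $N^+$. We claim that $q_{Tj}/q_{Ti}$ is the same for all new bases $Tj$. The corresponding
sets $Ti$ give the vertices of a face of $F$, so it suffices to compare two adjacent ones, $Sic$ and $Sid$. We have
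$q_{Sij}\,q_{Scd}=0$. Otherwise $Sij$ and $Scd$ would both be old bases, and
$\alpha=e_{Sij}+e_{Scd}-e_{Sic}-e_{Sid}$ would be parallel to $F$. Since $i$ and $j$ are cyclically adjacent,
\eqref{eq:plucker} now gives $q_{Sic}\,q_{Sjd}=q_{Sid}\,q_{Sjc}$, as claimed. So $[q]=[(q|_{\cB(F)})^+]$.

The operation $p\mapsto p^+$ commutes with restriction to upper faces. By \eqref{eq:meet}, it extends each realization of
$\cD$ to a realization of $\cD^+$, and we have just seen that the extension is unique. So
$\cR_A(\cD^+)\to\cR_A(\cD)$ is an isomorphism.

Any $k$-subset can be reached from any other by repeatedly moving an element $i$ to a vacant position $i+1$. Hence,
unless $M$ is uniform, we can choose $i$ with $M^+\neq M$. Repeating the construction, we reach $\Delta_{k,n}$. The choices of
$i$ depend only on $M$, and each step preserves refinement.
\end{proof}

\section{Local axioms for positroidal subdivisions}\label{sec:axioms}

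In this section we show that every pattern comes from a subdivision.

\begin{theorem}\label{thm:axioms}
The map $\cD\mapsto\cF(\cD)$ is a bijection from the positroidal subdivisions of $\Delta_{k,n}$ to the patterns on
$\Delta_{k,n}$. Moreover, $\cD'$ refines $\cD$ if and only if $\cF(\cD')\subseteq\cF(\cD)$.
\end{theorem}

We will build the subdivision by gluing alcoves. A \emph{wall} is a common facet of two alcoves of $\Delta_{k,n}$. An
alcoved subdivision \emph{erases} the wall if these two alcoves lie in the same facet. The subdivision is determined by the
set of walls that it erases. The following is a special case of a theorem of Reading, which generalizes the description
of semigraphoids in \cite{MPSSW}.

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{Rea}}]\label{thm:reading}
A set $\cE$ of walls is the set of walls erased by some alcoved subdivision of $\Delta_{k,n}$ if and only if the following
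holds around each interior face of codimension two of the alcove triangulation: if the face lies in $2\ell$ walls, and
$\cE$ contains $\ell-1$ consecutive ones, then $\cE$ contains the opposite $\ell-1$ walls.
\end{theorem}

We recall the usual description of alcoves \cite{LP07}. Let $\alpha_i=e_{i+1}-e_i$, with indices modulo $n$. The vertices
of an alcove form a closed walk which uses each of the steps $\alpha_1,\dots,\alpha_n$ once. Every such walk through
lattice points gives a simplex of the alcove arrangement. Crossing a wall exchanges two consecutive steps $\alpha_a$ and
$\alpha_c$. The four points $v$, $v+\alpha_a$, $v+\alpha_c$, $v+\alpha_a+\alpha_c$ involved are all vertices of
$\Delta_{k,n}$, so $\{a,a+1\}$ and $\{c,c+1\}$ are disjoint. Thus these points span a short square, which we call
\emph{the square of the wall}.

\begin{lemma}\label{lem:walls}
Every short square is the square of some wall. An alcoved subdivision $\cD$ erases a wall if and only if the square of the
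wall is in $\cF(\cD)$.
\end{lemma}

\begin{proof}
Given a short square, the triangle with vertices $v$, $v+\alpha_a$, $v+\alpha_a+\alpha_c$ is a face of the alcove arrangement,
so it is a face of an alcove of $\Delta_{k,n}$. The steps $\alpha_a$ and $\alpha_c$ are consecutive in this alcove, and
exchanging them gives a second alcove of $\Delta_{k,n}$. This proves the first statement.

If a wall is erased, then a facet of $\cD$ contains all four vertices of its square. Conversely, suppose that the square is
in $\cF(\cD)$. Each of the two alcoves contains half of it. By \eqref{eq:star}, the facet containing one alcove contains the
square, and hence all vertices of the other alcove.
\end{proof}

Reading's condition for $\ell=3$ concerns six elements, while our axioms concern only five. We bridge this gap with
Theorem~\ref{thm:recurrence}.

\begin{lemma}\label{lem:hexagon}
Let $\cF$ be a pattern on $\Delta_{3,6}$, and let
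\[Q_1=Q(5;12|34),\quad Q_2=Q(4;12|56),\quad Q_3=Q(3;12|56),\quad Q_4=Q(6;12|34).\]
Then $Q_1,Q_2\in\cF$ if and only if $Q_3,Q_4\in\cF$.
\end{lemma}

\begin{proof}
The axioms are preserved by complementation $I\mapsto[6]\setminus I$, which exchanges $\{Q_1,Q_2\}$ with $\{Q_3,Q_4\}$. They are
also preserved by the reflection $i\mapsto3-i$, which exchanges $Q_1$ with $Q_2$ and $Q_3$ with $Q_4$. So it is enough to rule
out the case that $Q_1,Q_2\in\cF$ and $Q_3\notin\cF$.

The six cyclic intervals together with $136$, $235$, $236$, $356$ form a cluster. Let $p$ be the positive solution for $1_\cF$
which has $p_{136}=3$ and equals $1$ on the rest of this cluster. Write $r_i=r_{Q_i}(p)$. By \eqref{eq:twisted}, $r_Q(p)\leq1$ for
all $Q\in\cF$. Hence
\begin{equation}\label{eq:hex}
r_3r_4=\frac{p_{146}\,p_{235}}{p_{135}\,p_{246}}=r_1r_2\leq1.
\end{equation}
Now we use four of the equations \eqref{eq:twisted}, the first of which has one term because $Q_3\notin\cF$:
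\begin{align*}
p_{135}\,p_{236}&=p_{123}\,p_{356}, &&\text{so } p_{135}=1\text{ and }r_3=\tfrac{p_{136}\,p_{235}}{p_{135}\,p_{236}}=3;\\
p_{235}\,p_{346}&\leq p_{236}\,p_{345}+p_{234}\,p_{356}, &&\text{so } p_{346}\leq2;\\
p_{146}\,p_{356}&\geq\min(p_{156}\,p_{346},\ p_{136}\,p_{456}), &&\text{so } p_{146}\geq p_{346};\\
p_{136}\,p_{246}&\leq p_{146}\,p_{236}+p_{126}\,p_{346}, &&\text{so } r_4=\tfrac{p_{146}\,p_{236}}{p_{136}\,p_{246}}\geq\tfrac12.
\end{align*}
Thus $r_3r_4\geq3/2$, which contradicts \eqref{eq:hex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axioms}]
The map is well defined by Lemma~\ref{lem:octahedron}. Injectivity and the statement about refinement follow from
Lemma~\ref{lem:walls}. To prove surjectivity, let $\cF$ be a pattern, and let $\cE$ be the set of walls whose squares are in $\cF$.

We check the condition of Theorem~\ref{thm:reading}. A face of codimension two is obtained by deleting two vertices from an
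alcove. If these are not consecutive, then $\ell=2$, and opposite walls have the same square. If they are consecutive, then $\ell=3$, and
the six alcoves around the face correspond to the orderings of three steps. The eight points visited by these steps lie in
$\Delta_{k,n}$, so they form a cube in a face isomorphic to $\Delta_{3,6}$, and $\cF$ restricts to a pattern on this face. Two
consecutive walls bound a common alcove. Number the six elements cyclically so that the middle step of this alcove is $e_2-e_1$. Then
the squares of the two walls are $\{Q_1,Q_2\}$ and those of the opposite walls are $\{Q_3,Q_4\}$, or vice versa. So the condition
follows from Lemma~\ref{lem:hexagon}.

Let $\cD$ be the alcoved subdivision which erases $\cE$. By Lemma~\ref{lem:walls}, $\cF(\cD)$ and $\cF$ contain the same short squares.
Both sets satisfy (P2), by Lemma~\ref{lem:prism}. A square $Q(S;ab|cd)$ which is not short is the first member of a prism, in which the
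other two squares have a smaller total length of the arcs from $a$ to $b$ and from $c$ to $d$. By induction, $\cF(\cD)=\cF$.

By Proposition~\ref{prop:standard}, it remains to show that every edge $[e_I,e_J]$ of $\cD$ has \emph{length} $|I\setminus J|$ equal to
$1$. We argue as in \cite[Proposition 2.2]{Spe08}. Suppose not, and take an edge of the smallest length $m\geq2$. It passes through the
center of a face $\Delta'\cong\Delta_{m,2m}$ of $\Delta_{k,n}$. If $m=2$, then by (P1) and \eqref{eq:star} the edge contains a square,
which is absurd. So $m\geq3$. Choose a two-dimensional face of $\cD$ which lies in $\Delta'$ and contains the edge. Its other edges miss the
center of $\Delta'$, so they have length less than $m$, and hence length $1$. But a polygon whose vertices are $0/1$ vectors is a triangle
or a parallelogram. In the first case $m\leq2$, and in the second $m=1$. This is a contradiction.
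\end{proof}

\begin{example}\label{ex:rank2}
For $k=2$, the short squares correspond to the diagonals of the $n$-gon whose vertices are the gaps between consecutive elements.
By (P2), $Q(\emptyset;ab|cd)$ is missing from a pattern exactly when some missing short square joins the arc from $a$ to $b$ to the arc
from $c$ to $d$. So (P1) says that the missing diagonals do not cross. We recover the familiar bijection between positroidal
subdivisions of $\Delta_{2,n}$ and dissections of an $n$-gon, or planar trees.
\end{example}

\begin{remark}
For $k=3$, a pattern with exactly one square in each octahedron consists of a trivalent planar tree on $[n]\setminus\{i\}$ for each $i$,
subject to a compatibility condition on every five elements. This is a planar \emph{abstract tree arrangement}, in the sense of
\cite{HJJS,BC}. Borges and Cachazo \cite[Appendix A]{BC} asked whether these all admit compatible metrics. By
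Theorems~\ref{thm:axioms} and~\ref{thm:count}, they all come from subdivisions, although almost none of them admits compatible metrics.
\end{remark}

\section{Finest positroidal subdivisions}\label{sec:finest}

In this section we characterize the \emph{finest} positroidal subdivisions, meaning those with no proper positroidal refinement. Recall that
the \emph{series-parallel} matroids are those built from $U_{1,2}$ by series and parallel extensions. A connected positroid on at least two
elements is series-parallel if and only if no octahedron is a face of its polytope \cite[Section 6]{SW21}.

\begin{theorem}\label{thm:finest}
For a positroidal subdivision $\cD$ of a positroid polytope $\Gamma_M$, the following are equivalent:
\begin{enumerate}
\item $\cD$ is finest.
\item The matroid of each facet of $\cD$ is a direct sum of series-parallel matroids, loops and coloops.
\item No octahedron is a face of $\cD$.
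\item $\cR_{>0}(\cD)$ is a point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widehat\cD$ be as in Proposition~\ref{prop:extend}, and let $\cF=\cF(\widehat\cD)$.

We first show that (1) implies (3). Suppose that the octahedron containing $Q=Q(S;ab|cd)$ is a face of $\cD$, so that $Q,Q^\perp\in\cF$. Choose a
cluster containing $Sab,Sbc,Scd,Sad,Sac$. Let $P$ be the tropical solution for $1_\cF$ which has $P_{Sab}=1$ and equals $0$ on the rest of the
cluster. For any square $X$, let $\rho_X$ be the tropical cross-ratio of $P$; for instance, $\rho_Q=P_{Sad}+P_{Sbc}-P_{Sac}-P_{Sbd}$. Equation
\eqref{eq:twisted} says that in each octahedron, the minimum of $\rho_X$ over the squares $X\in\cF$ is $0$. Hence
\[\cF'=\{X\in\cF:\rho_X=0\}\]
satisfies (P1). It satisfies (P2) because $\rho$ is additive on prisms and nonnegative on $\cF$. By Theorem~\ref{thm:axioms}, $\cF'$ defines a
positroidal refinement of $\widehat\cD$. Since $\rho_{Q^\perp}=1$, this refinement cuts our octahedron. Its restriction to $\Gamma_M$ is therefore a
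proper refinement of $\cD$.

Now suppose that (3) holds. The polytope of a direct sum is the product of the polytopes of the summands. Applying the criterion above to each
connected component of each facet, we get (2).

Suppose that (2) holds. A realization of a matroid extends in only one way, up to equivalence, to a series or parallel extension. So each facet has
only one positive realization, and (4) follows from Theorem~\ref{thm:main}(1).

Finally, suppose that (4) holds, so that $\cR_{>0}(\widehat\cD)$ is a point. If $\cF$ contained both $Q$ and $Q^\perp$, we could choose a cluster as in
the first step, and obtain realizations with different values of $r_Q$ by varying $p_{Sab}$. So $\cF$ has exactly one square in each octahedron, and by
(P1) it properly contains no pattern. By Theorem~\ref{thm:axioms}, $\widehat\cD$ is finest. A proper refinement of $\cD$ would extend to a proper refinement
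of $\widehat\cD$, so (1) holds.
\end{proof}

\begin{corollary}\label{cor:fvector}
Let $\cD$ be a finest positroidal subdivision of $\Delta_{k,n}$, regular or not.
\begin{enumerate}
\item For $1\leq c\leq\min(k,n-k)$, $\cD$ has exactly $\frac{(n-c-1)!}{(k-c)!\,(n-k-c)!\,(c-1)!}$ interior faces of dimension $n-c$.
\item The functions on $\Delta_{k,n}$ which are affine on each face of $\cD$ form a vector space of dimension $k(n-k)+1$. Their values on any cluster can be
prescribed freely.
\end{enumerate}
\end{corollary}

\begin{proof}
Speyer's invariant $g_M(t)$ is the sum of the invariants of the interior faces of any matroidal subdivision of $\Gamma_M$ \cite{Spe09,FS}. It equals $t^c$
for a direct sum of $c$ series-parallel matroids, and for the uniform matroid its coefficients are the numbers in (1) \cite{Spe09}. An interior face of $\cD$
of dimension $n-c$ has $c$ components, and it has no loops, coloops or octahedral faces. So it contributes $t^c$, which proves (1).

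Each octahedron has exactly one square in $\cF(\cD)$. So if $P$ is affine on each face, then $(\exp P(e_I))_I$ is a positive solution for $1_{\cF(\cD)}$.
Conversely, by Theorem~\ref{thm:finest}(4), any positive solution gives the same realization as the constant solution $1$, so its logarithm is affine on each
face. Now (2) follows from Theorem~\ref{thm:recurrence}.
\end{proof}

For example, the nonregular subdivision of $\Delta_{3,12}$ in \cite{SW21} has series-parallel facets. So it carries a $28$-dimensional space of piecewise affine
functions, just as a finest regular subdivision does, even though none of them is strictly convex.

\section{Most positroidal subdivisions are not regular}\label{sec:count}

In this section we use the axioms to count subdivisions. Our strategy for the lower bound is to find one degeneration with very many cross-ratios that
do not interact in any prism, and then to send them to $0$ or $1$ independently.

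\begin{theorem}\label{thm:count}
Let $k\geq3$ and $n\geq2k$, and put $m=\lfloor n/k\rfloor-1$. Then $\Delta_{k,n}$ has at least $2^{m^{k-1}/k}$ finest positroidal subdivisions, and at most
$8^{\,n\binom n{k-2}}$ positroidal subdivisions in all. At most $n^{O(k^3n)}$ of them are regular.
\end{theorem}

\begin{proof}
Every octahedron lies in one of the $\binom n{k-2}$ faces $\{x_i=1\text{ for }i\in S\}\cong\Delta_{2,n-k+2}$. By Example~\ref{ex:rank2}, each of these faces has at
most $8^n$ patterns. This gives the first upper bound.

A regular positroidal subdivision is induced by a point $P$ of the positive Dressian, and its pattern consists of the squares on which the tropical cross-ratio of
$P$ vanishes. By \cite{SW05,SW21}, up to a common constant each $P_I$ is a minimum of linear forms in $k(n-k)$ parameters. These forms are indexed by families of
at most $k$ lattice paths in a $k\times(n-k)$ grid, so there are at most $n^{k^2}$ of them. The pattern is therefore determined by the position of the parameters
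relative to at most $n^{4k^2}$ hyperplanes. An arrangement of $N$ hyperplanes in $\R^D$ has at most $(2N+1)^D$ faces. This gives the second upper bound.

We turn to the lower bound. Choose $h$ so that the set $Z$ of tuples $\tau=(i_1,\dots,i_k)\in[m]^k$ with sum $h$ has at least $m^{k-1}/k$ elements. Take positive
variables $w_{j,i}$ for $j\in[k]$ and $i\in[m]$, and a small parameter $s>0$. Put
\[t_{j,i}=w_{j,i}\,s^{h/k-i},\qquad z_\tau=\prod_{j=1}^k w_{j,i_j}.\]
Let $b_1,\dots,b_k$ be the standard basis of $\R^k$, let $b_{k+1}=(-1)^{k-1}b_1$, and let $v_{j,i}=b_j+t_{j,i}b_{j+1}$. Consider the $k\times n$ matrix with columns
\[b_1,v_{1,1},\dots,v_{1,m},\ \ b_2,v_{2,1},\dots,v_{2,m},\ \ \dots,\ \ b_k,v_{k,1},\dots,v_{k,m},\ \ 0,\dots,0.\]
For small $s$ we have $t_{j,1}<\dots<t_{j,m}$. So the matrix is built from the identity by repeatedly inserting a nonnegative combination of two neighboring columns
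between them, where $b_{k+1}$ counts as following the last column. Hence its maximal minors are nonnegative.

The minor which uses one column $v_{j,i_j}$ for each $j$ equals $1+\prod_jt_{j,i_j}$. Any other minor omits all the $v_{j,i}$ for some $j$. Expanding along the rows
$j+1,j+2,\dots$ in turn, we see that it is zero or a product of factors $t_{j',i}$ and $t_{j',i'}-t_{j',i}$ with $i<i'$. So as $s\to0$, the leading coefficient of each
nonzero minor is
\begin{equation}\label{eq:leading}
\text{a monomial in the }w_{j,i},\qquad\text{or}\qquad 1+z_\tau\ \text{ with }\tau\in Z.
\end{equation}
Now apply the column operations from the proof of Proposition~\ref{prop:extend} until all minors are positive, each time multiplying the added column by a
sufficiently high power of $s$. This preserves the leading terms of the nonzero minors, and each new minor is a power of $s$ times an old one. We obtain a
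positive Pl\"ucker vector $p(s)$, all of whose leading coefficients are as in \eqref{eq:leading}.

Let $u_Q=\lim_{s\to0}r_Q(p(s))$, which is a function of the $w_{j,i}$. For all squares and prisms,
\begin{equation}\label{eq:u}
u_Q+u_{Q^\perp}=1\qquad\text{and}\qquad u_Q=u_{Q'}u_{Q''}.
\end{equation}
We claim that each $u_Q$ is one of
\begin{equation}\label{eq:forms}
0,\qquad1,\qquad\frac1{1+z_\tau},\qquad\frac{z_\tau}{1+z_\tau}\qquad(\tau\in Z).
\end{equation}
Indeed, if $u_Q$ and $u_{Q^\perp}$ are both nonzero, then the leading coefficients satisfy \eqref{eq:plucker} as polynomials. Setting all $w_{j,i}=1$ turns this
identity into $2=1+1$ or $4=2+2$. In the first case, a monomial multiple of $1+z_\tau$ is a sum of two monomials, and the claim follows. In the second case,
\[(1+z_\tau)(1+z_{\tau'})=\mu(1+z_\sigma)+\mu'(1+z_{\sigma'})\]
for monomials $\mu,\mu'$. Comparing constant terms, we may assume that $\mu=1$. Comparing terms of degree $k$ gives $\sigma\in\{\tau,\tau'\}$, and again the claim follows.

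At $w_{j,i}=1$, the functions \eqref{eq:forms} take the values $0,1,\frac12,\frac12$. So in each identity $u_Q=u_{Q'}u_{Q''}$, either both sides are zero, or one factor is
$1$ and the other is $u_Q$. It follows that \eqref{eq:u} remains true if we regard the $z_\tau$ as independent variables. Send each of them to $0$ or $\infty$. Then every
$u_Q$ becomes $0$ or $1$, and by \eqref{eq:u} the squares with $u_Q=1$ form a pattern with exactly one square in each octahedron. By Theorem~\ref{thm:axioms}, this pattern
comes from a finest positroidal subdivision.

It remains to see that the $2^{|Z|}$ choices give different patterns. Given $\tau\in Z$, let $S$ index the columns $v_{3,i_3},\dots,v_{k,i_k}$, and let $a,b,c,d$ index
$b_1,v_{1,i_1},b_2,v_{2,i_2}$. For these columns of the original matrix, \eqref{eq:plucker} reads $1+z_\tau=1+z_\tau$, with $p_{Sad}\,p_{Sbc}=1$. So
$u_{Q(S;ab|cd)}=1/(1+z_\tau)$, and the pattern records the choice made for $\tau$.
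\end{proof}

Taking $n=3k$, we see that the number of positroidal subdivisions can be doubly exponential in $n$, while the logarithm of the number of regular ones is always bounded by a
polynomial in $n$.

\section{Appendix. Combinatorics of weakly separated collections}\label{app}

Two sets $I,J\in\binom{[n]}k$ are \emph{weakly separated} if there are no $a,b,c,d$ in cyclic order with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. A \emph{cluster} is a
collection of pairwise weakly separated sets which is maximal under inclusion. By \cite{OPS}, the clusters are exactly the collections of face labels of reduced plabic graphs
for the totally positive Grassmannian.

If a cluster contains $Sab$, $Sbc$, $Scd$, $Sad$ and $Sac$, with $a,b,c,d$ in cyclic order, then replacing $Sac$ by $Sbd$ gives another cluster. This is called a
\emph{mutation}, and it corresponds to a square move of the plabic graph. The \emph{mutation graph} has the clusters as its vertices and the mutations as its edges.

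\begin{theorem}\label{thm:clusters}
\leavevmode
\begin{enumerate}
\item \cite{OPS} Every cluster has $k(n-k)+1$ elements, and the mutation graph is connected.
\item \cite{OS} For each $I\in\binom{[n]}k$, the clusters containing $I$ induce a connected subgraph.
\item \cite[Theorem 1.1(3)]{BW} The mutation graph becomes simply connected when we attach a $2$-cell to each cycle of the following two kinds:
\begin{itemize}
\item a $4$-cycle, given by two mutations performed in either order;
\item a $5$-cycle, given by the five triangulations of a pentagon.
\end{itemize}
\end{enumerate}
\end{theorem}

The $5$-cycles come from plabic subgraphs for the totally positive parts of $Gr_{2,5}$ and $Gr_{3,5}$. In terms of face labels, the vertices of the pentagon form a cyclically
ordered five-element set $V\subseteq[n]$, and there is a fixed set $S$ disjoint from $V$. Either every chord $\{i,j\}$ is labeled by $S\cup\{i,j\}$, or every chord $\{i,j\}$ is
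labeled by $S\cup(V\setminus\{i,j\})$. Each cluster in the cycle contains the labels of the five sides and of the two diagonals of a triangulation, and the five clusters agree
otherwise.

\end{document}
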